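# Proper maps between non-compact surfaces: pinches, branched coverings and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das proved that, apart from two exceptional domains, a $\pi_1$-injective proper map between non-compact orientable surfaces is properly homotopic to a finite covering. We drop both injectivity and orientability. We determine exactly which proper maps are properly homotopic to a pinch followed by a branched covering, and which to a branched covering alone. We classify the former whenever they fail to be $\pi_1$-injective at some end. We also show that in Das's theorem injectivity need only be checked on loops with at most three double points, and that three is optimal.

## 1. Introduction

Surfaces are connected and second countable, and have no boundary unless they are called compact. They need not be orientable. Throughout, $f:M\to N$ is a proper map between non-compact surfaces, and $\simeq$ denotes proper homotopy. A loop is *essential* if it is not null-homotopic, and is *killed* by $f$ if its image is null-homotopic.

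### Previous results

For closed orientable surfaces, Edmonds [Ed] proved that a map of non-zero degree is homotopic to a pinch followed by a branched covering; see also [Sk, R]. Such a map is homotopic to a branched covering exactly when it is $\pi_1$-injective or the absolute value of its degree exceeds the index of its image in $\pi_1$. Gabai and Kazez [GK] classified these maps up to homotopy and homeomorphism of the domain. Gabai [G] showed that a non-injective map of closed surfaces kills an essential simple loop.

The best results I know for non-compact surfaces are due to Das, and all concern orientable surfaces.

* If $f$ is $\pi_1$-injective and $M$ is neither the plane nor the punctured plane, then $f$ is properly homotopic to a finite covering [D2, Theorem 1.1]. This builds on [D1] and was stated earlier by Brittenham [B].
* If $f$ is injective on Brown's proper fundamental group at every end, and neither surface is the plane, then $f$ can be made a covering near infinity [D3, Theorem 1].
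* A non-injective degree-one map that is injective on ends kills an essential simple loop, under further hypotheses at infinity [D3, Theorems 3 and 4]. The same paper shows that Gabai's theorem fails for general proper maps.

### Definitions

A *branched covering* is a proper map locally modelled on $z\mapsto z^k$ with $k\ge1$. It has finite degree but may have infinitely many critical points.

A *pinch* $c:M\to M_0$ collapses to a point each member of a locally finite, possibly empty, family of disjoint compact orientable subsurfaces of positive genus with one boundary circle. The images of these subsurfaces are its *pinch points*. A pinch identifies the ends of $M$ with those of $M_0$.

An *orientation* of $f$ is an isomorphism between the orientation system of $M$ and the pull-back of that of $N$. It exists exactly when $f^*w_1(N)=w_1(M)$, so always when both surfaces are orientable. It assigns signs to regular points and defines an integer degree. It passes to restrictions, lifts and homotopic maps.

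A *core* $K\subset N$ is either empty or a compact connected subsurface all of whose complementary components are unbounded (not relatively compact). Cores exhaust $N$. A *region* of $f$ outside $K$ is an unbounded component $W$ of $f^{-1}(N\setminus K)$. In particular, $M$ is a region. Each region maps properly to a component $V$ of $N\setminus K$, and we put
$$d(W)=\deg(f:W\to V),\qquad i(W)=[\pi_1V:f_*\pi_1W].$$

We call $f$ **positive** if it has an orientation for which $d(W)>0$ for every region $W$.

An end of $M$ is *regular* if it lies in a region $W\to V$ such that every loop in $W$ whose image is null-homotopic in $V$ is null-homotopic in $M$. The other ends are *singular*. They form a closed set $\Sigma(f)$.

### New results

**Theorem A.** *The map $f$ is properly homotopic to a pinch followed by a branched covering if and only if it is positive.*

**Theorem B.** *The map $f$ is properly homotopic to a branched covering if and only if all of the following hold:*

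1. *$f$ is positive;*
2. *$f$ is $\pi_1$-injective or $d(M)>i(M)$;*
3. *$d(W)>i(W)$ for every region $W$ containing a singular end.*

The conditions at infinity cannot be omitted. The map $z^2(\bar z-1):\mathbb C\setminus\{0,1\}\to\mathbb C^*$ has degree one but is not positive. If $\mathcal L$ is the orientable one-ended surface of infinite genus, a pinch $\mathcal L\to\mathbb C$ followed by $z\mapsto z^2$ satisfies (1) and (2) but not (3).

The next theorem contains [D2, Theorem 1.1]. Its proof does not use [D1] or [D2].

**Theorem C.** *Suppose $\pi_1M$ is non-abelian. The following are equivalent:*

1. *$f$ is properly homotopic to a finite covering;*
2. *$f$ is $\pi_1$-injective;*
3. *$f$ kills no essential generically immersed loop with at most three double points.*

*The number three cannot be replaced by two.*

To state the classification, let $W\to V$ be a region of a positive map. Let $X_W\to V$ be the covering with group $f_*\pi_1W$, and let $u:W\to X_W$ be the corresponding lift of $f$. This lift is proper and $\pi_1$-surjective. We call its degree $m(W)$ the *weight* of $W$, and of every point of $X_W$. Counting preimages of a regular value shows that $i(W)$ is finite and $d(W)=i(W)m(W)$.

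Let $X(f,K)$ be the disjoint union of the $X_W$ over all regions outside $K$. Let $f':M'\to N$ also be positive, and let $K\subset K'$ be cores. A map $X(f',K')\to X(f,K)$ is *weighted* if it commutes with the projections to $N$ and the weight of each point over $N\setminus K'$ is the sum of the weights of its preimages. The *natural* map $X(f,K')\to X(f,K)$, which commutes with the lifts $u$, is weighted (see the proof of Lemma 3). This inverse system is the *tower* of $f$.

An *isomorphism of towers* consists of cores $\emptyset=K_0=K_1\subset K_2\subset\cdots$ whose interiors exhaust $N$, together with weighted maps
$$Y_0\xleftarrow{\ \cong\ }Y_1\leftarrow Y_2\leftarrow\cdots,\qquad Y_n=\begin{cases}X(f,K_n)&n\text{ even},\\X(f',K_n)&n\text{ odd},\end{cases}\tag{$*$}$$
such that each composite $Y_{n+2}\to Y_n$ is natural. This is the usual notion of pro-isomorphism, required to be compatible with an isomorphism at $K=\emptyset$. Such isomorphisms can be composed and inverted. An isomorphism identifies the ends of both $M$ and $M'$ with $\varprojlim\pi_0Y_n$.

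**Theorem D.** *Let $f:M\to N$ and $f':M'\to N$ be positive, with $\Sigma(f)\neq\emptyset$. There is a homeomorphism $h:M\to M'$ with $f'h\simeq f$ if and only if some isomorphism of towers identifies $\Sigma(f)$ with $\Sigma(f')$.*

For example, proper maps $\mathcal L\to\mathbb C$ of degree $d>0$ are classified in this sense by the eventual value of $i(W)$, which divides $d$. Positive maps with $\Sigma(f)=\emptyset$ can be made coverings outside a compact set. Their classification is a Hurwitz problem for compact surfaces, which we do not treat.

**Corollary E.**

1. *An oriented proper map of non-zero degree that is injective on ends is positive. An oriented proper map of degree $\pm1$ is properly homotopic to a pinch if and only if it is injective on ends.*
2. *A positive map of degree $d$ either kills an essential simple loop or is properly homotopic to a branched covering with at most $d-1$ critical points, counted with multiplicity. This bound is sharp.*

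In degree one, this removes the extra hypotheses at infinity from the simple loop results of [D3].

## 2. Preliminaries

We use smooth approximation and transversality freely. We also use the following standard facts.

* Non-compact surfaces, and compact surfaces with non-empty boundary, are aspherical. So redefining a map to such a surface on a disc is a homotopy relative to the complement of the disc.
* Two maps to a disc that agree on a subset are homotopic relative to that subset.
* A null-homotopic simple loop bounds a disc [Ep1, Theorem 1.7].
* There are finitely many regions outside a core, and their union has compact complement. The regions containing a given end form a neighbourhood basis of that end.

A bounded component of $f^{-1}(N\setminus K)$ has degree zero, since it does not map onto a component of $N\setminus K$.

A homotopy of a proper map is proper if each non-constant track lies in a member of a fixed locally finite family of compact sets. This justifies performing infinitely many local homotopies at once, as we often do below.

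An oriented map is *good* over an open set if it is a smooth covering over that set and all its sheets are positive.

Suppose two positive sheets map homeomorphically to a disc $\Delta$. To *add a slit*, cut both sheets along the lifts of an arc in $\operatorname{int}\Delta$ and reglue them crosswise. The two discs are replaced by an annulus that maps to $\Delta$ with two critical points. The new map is oriented, and the new sheets are positive.

**Lemma 1.** *Let $R$ be a compact connected oriented surface. Let $g:R\to D$ be a map to a disc that restricts to an orientation-preserving covering $\partial R\to\partial D$ of total degree $k\ge1$. Then $g$ is homotopic rel $\partial R$ to a pinch if $k=1$, and to a branched covering if $k\geq2$.*

*Proof.* It suffices to find a map of the required type with the same boundary values. For $k=1$ this is clear.

For $k\ge2$, let $k_1,\dots,k_r$ be the degrees of the boundary circles. Start with $r$ discs mapped by $z\mapsto z^{k_j}$. Add $r-1$ slits to connect them, and one more slit for each handle of $R$. By the classification of compact surfaces, an isomorphism of the boundary coverings extends to a homeomorphism from $R$ to the resulting surface. ∎

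**Lemma 2.** *Let $\gamma_j$ be a locally finite family of paths in $M$ from $x_j$ to $y_j$, with all endpoints distinct. Let $S$ be a closed discrete set containing no endpoint. There is an isotopy $h_t$ from the identity that is a proper homotopy, fixes $S$, and satisfies $h_1(x_j)=y_j$. The tracks $h_t(x_j)$ are homotopic rel endpoints to the $\gamma_j$ by a locally finite family of homotopies.*

*Proof.* Choose a compact exhaustion $L_n$, with $L_0=\emptyset$, such that every path meeting $L_n$ lies in $\operatorname{int}L_{n+1}$. Assign to each path the least $n$ such that it meets $L_n$. The path then lies in $O_n=\operatorname{int}L_{n+1}\setminus L_{n-1}$. Perturb it there to avoid $S$ and the endpoints of the other paths.

For the finitely many paths assigned to $n$, successively push $x_j$ along $\gamma_j$ by an isotopy compactly supported in $O_n$ that fixes $S$ and the other endpoints. The sets $O_n$ of one parity are disjoint. So we may do this for all even $n$ at once, and then for all odd $n$. ∎

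Let $\rho$ be a metric on the end compactification of $M$. We will produce paths for Lemma 2 as follows.

> **(J)** If $x_j$ leaves every compact set and $\rho(x_j,y_j)\to0$, then $x_j$ can be joined to $y_j$ by a locally finite family of paths.

Indeed, for each compact $L$, the points $x_j$ and $y_j$ lie in the same component of $M\setminus L$ for all large $j$.

**Lemma 3.** *If $f\simeq g$, then $\Sigma(f)=\Sigma(g)$, and $f$ is positive if and only if $g$ is. In the positive case their towers are isomorphic by an isomorphism inducing the identity on ends.*

*Proof.* Let $H$ be a proper homotopy from $f$ to $g$. Given a core $K$, choose a compact $L\subset M$ such that $H((M\setminus L)\times I)$ misses $K$. Then choose a core $K'\supset K\cup H(L\times I)$.

Each region $W'$ of $g$ outside $K'$ misses $L$, so it lies in a region $W\to V$ of $f$ outside $K$. The set $W\setminus L$ is a union of components of $M\setminus L$, and $H$ maps $(W\setminus L)\times I$ into $V$. Thus, if $W$ shows that an end is regular for $f$, the region $W'$ containing that end shows it is regular for $g$. By symmetry, $\Sigma(f)=\Sigma(g)$.

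For $y\in V\setminus K'$, excision and homotopy invariance of the local degree give
$$d(W)=\deg(f,W\setminus L,y)=\deg(g,W\setminus L,y)=\sum d(W').$$
The sum is over the regions $W'\subset W$ of $g$ that lie over the component of $N\setminus K'$ containing $y$. Since $W$ contains an end, the sum is non-empty for some $y$. So $f$ is positive if $g$ is, and conversely by symmetry.

Now lift $H$ on $(W\setminus L)\times I$ to $X_W$, starting from $u$. At time one we obtain a lift of $g$, which on each $W'$ factors through $X_{W'}$. This defines a map $X(g,K')\to X(f,K)$. The same degree computation, made in $X_W$, shows that it is weighted. When $H$ is constant we may take $L=f^{-1}(K)$, and this is the natural map. When $K=K'=L=\emptyset$ it is an isomorphism.

Using $H$ and its reverse alternately, we obtain a sequence $(*)$. Each composite of two consecutive maps comes from lifting a homotopy and then its reverse, so it is natural. ∎

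## 3. A lemma on compact surfaces

The following lemma belongs to the classical theory of [Ep2, Ed, Sk]. We give a proof because part (a) must allow boundary circles of arbitrary degrees and signs. The band move in Step 2 is a binding tie in the sense of Stallings [St].

**Lemma 4.** *Let $g:(F,\partial F)\to(G,\partial G)$ be an oriented map of positive degree between compact connected surfaces with non-empty boundary.*

*(a) For every compact $C\subset\operatorname{int}G$, the map $g$ is homotopic rel $\partial F$ to a map that is good over a neighbourhood of $C$.*

*(b) If $g$ is good over a neighbourhood of $\partial G$, then it is homotopic, relative to a neighbourhood of $\partial F$, to a map that is good outside a disc in $\operatorname{int}G$.*

*Proof.* For (a), choose a disc $D\subset\operatorname{int}G$, and put $G_0=G\setminus\operatorname{int}D$ and $B=\partial D$. Choose a union $\alpha$ of disjoint properly embedded arcs in $G_0$, with endpoints on $B$, such that $G$ is a regular neighbourhood of $D\cup\alpha$. By expanding a small disc about a regular value, homotope $g$ rel $\partial F$ to be a covering over a neighbourhood of $D$. Among all such maps, choose $g$ with the fewest sheets over $D$. Put $F_0=F\setminus g^{-1}(\operatorname{int}D)$. Minimality has the following consequence.

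> **(M)** No properly embedded arc $\beta\subset F_0$ joins sheets of opposite signs and has as its image a null-homotopic loop in $G_0$.

To see this, let $E$ be a regular neighbourhood of the union of $\beta$ and the two sheets. It is a disc. If $\lambda$ is the class of $B$, then $g|\partial E$ represents $\lambda(g\beta)\lambda^{-1}(g\beta)^{-1}=1$ in $G\setminus D$. Redefining $g$ on $E$ so that it misses $D$ would remove two sheets.

For (b), put $F_0=F$, $G_0=G$ and $B=\partial G$. Let $\alpha$ be a union of disjoint properly embedded arcs cutting $G$ into a disc.

In both cases $\alpha$ cuts $G_0$ into annuli or a disc. Each piece $A$ has one boundary circle $a$ running along $B\cup\alpha$, and $\pi_1a\to\pi_1A$ is onto. The homotopies in Steps 1 and 2 fix $\partial F$ and a neighbourhood of $g^{-1}(B)$, and create no new preimages of $B$. Make $g$ transverse to $\alpha$.

*Step 1: arcs.* Suppose an arc $\beta$ of $g^{-1}(\alpha)$ has both ends over the same endpoint of $\alpha$. A co-orientation of $\alpha$ pulls back to one of $\beta$. The path $g\beta$ leaves that endpoint at the start and approaches it at the finish, so $g$ has opposite signs at the two ends of $\beta$. This contradicts (M) in case (a) and the hypothesis in case (b).

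Hence each arc runs from one end of a component of $\alpha$ to the other. In a thin strip about the arc, change the coordinate of $g$ along $\alpha$ so that $g$ becomes a local diffeomorphism along the arc. Let $\Gamma$ be the union of $g^{-1}(B)$ and these arcs. It is non-empty and covers $B\cup\alpha$.

*Step 2: circles.* Cut $F_0$ along $g^{-1}(\alpha)$. Each piece $R$ maps to a piece $A$, and each boundary circle $b$ of $R$ that runs along $\Gamma$ covers $a$. For such a circle $b$ we have the following.

> **(T)** If $x\in\partial R\setminus b$ maps into $a$, then some properly embedded arc $\beta\subset R$ from $x$ to $b$ maps to a null-homotopic loop in $A$.

Indeed, take any embedded arc from $x$ to $b$. Its image is homotopic rel endpoints to a path $\delta$ in $a$. Lift $\delta^{-1}$ to $b$, and let the end of the arc spiral along this lift inside a collar of $b$. The arc stays embedded, and (T) follows.

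Suppose $g^{-1}(\alpha)$ contains circles. Since $F_0$ is connected, some piece $R$ borders both $\Gamma$ and such a circle $\ell$. Apply (T) with $x\in\ell$. A homotopy supported near the interior of $\beta$, creating no new preimages of $B\cup\alpha$, moves $g(\beta)$ into a small half-disc of $A$ centred at $g(x)$. Now push a thin band about $\beta$ across $\alpha$. This replaces $\ell$ and one arc of $g^{-1}(\alpha)$ by their band sum, which is a single arc. Straighten it as in Step 1. After finitely many repetitions no circles remain.

*Step 3: signs.* Now $g$ is a covering over a neighbourhood of $B\cup\alpha$, and its sign is constant on each component of $\Gamma$.

In case (b), every component of $\Gamma$ meets $\partial F$, so all signs are positive. The complement of a thin open regular neighbourhood of $B\cup\alpha$ is a disc, which proves (b).

In case (a), suppose both signs occur. Then some piece $R$ borders components of $\Gamma$ of opposite signs. Applying (T) with $x$ over $B\setminus\alpha$ contradicts (M). Since the degree is positive, all signs are positive. Thus $g$ is good over a regular neighbourhood of $D\cup\alpha$. Finally, compose $g$ with an isotopy of $G$ rel $\partial G$ that expands this neighbourhood to contain $C$. ∎

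## 4. Proofs of Theorem A and Corollary E

**Proof of Theorem A.** A pinch followed by a branched covering has an orientation in which all its sheets are positive. Every region contains such sheets, so the map is positive. Lemma 3 now gives necessity.

Conversely, let $f$ be smooth and positive. We construct non-empty cores
$$K_1\subset K_1'\subset K_2\subset K_2'\subset\cdots$$
exhausting $N$, each in the interior of the next, with $f$ transverse to every $\partial K_n$.

Given $K_n$, choose $K_n'$ so that its interior contains the images of all bounded components of $f^{-1}(N\setminus K_n)$. Then $f^{-1}(\partial K_n')$ lies in the union of the regions outside $K_n$. For each such region $W$, choose a compact connected set $Q_W\subset W$ containing the compact set $W\cap f^{-1}(\partial K'_n)$. Choose $K_{n+1}$ so that its interior contains every $f(Q_W)$.

Let $G$ be a component of $K_{n+1}\setminus\operatorname{int}K_n$, and let $F$ be a component of $f^{-1}(G)$ that meets $f^{-1}(\partial K_n')$. The interior of $F$ lies in a single region $W$ outside $K_n$, and $F\supset Q_W$. So for $y\in G\cap\partial K_n'$,
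$$f^{-1}(y)\cap F=f^{-1}(y)\cap W.$$
Therefore $\deg(F\to G)=d(W)>0$.

Apply Lemma 4(a), with $C=G\cap\partial K_n'$, to all these maps $F\to G$. The other components of $f^{-1}(G)$ have images missing $C$. The surfaces $G$ form a locally finite family, so we obtain a proper homotopy. After it, $f$ is good over a neighbourhood of $\bigcup_n\partial K_n'$.

Cut $N$ along $\bigcup_n\partial K_n'$, and cut $M$ along the preimage. The pieces of $M$ are compact and have non-empty boundary, hence positive degree. Apply Lemma 4(b) to each piece. If several pieces lie over the same piece of $N$, use the same arcs $\alpha$ for all of them, so that one disc serves for all. Then $f$ is good outside a locally finite family of disjoint discs.

Enlarge these discs slightly. Each component of the preimage of a disc is orientable, because $f$ is oriented, and satisfies the hypothesis of Lemma 1. Applying that lemma to every component gives a pinch followed by a branched covering. ∎

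**Proof of Corollary E.** (1) Suppose $f$ is injective on ends, and let $e$ be an end in a region $W$. The preimage of a sufficiently small neighbourhood of $f(e)$ lies in $W$; otherwise a second end would map to $f(e)$. Hence $d(W)=\deg f$ for every region, and $f$ is positive for one of its two orientations. The statement about degree $\pm1$ follows from Theorem A, because a branched covering of degree one is a homeomorphism and pinches are bijective on ends.

(2) Write $f\simeq qc$ as in Theorem A. If $c$ collapses anything, it kills a non-separating simple loop. So suppose $f=q$, and suppose there are at least $d$ critical points counted with multiplicity.

Choose a disc $D$ with at least $d$ of them over its interior and none over its boundary. By Riemann–Hurwitz, $\chi(q^{-1}D)\le0$, so some component $R$ of $q^{-1}D$ is not a disc. Each component of $M\setminus q^{-1}D$ maps onto $N\setminus D$ and is therefore unbounded. A disc in $M$ bounded by a circle of $\partial R$ would thus lie in $q^{-1}D$, and would equal $R$. So the circles of $\partial R$ are essential, and they are killed.

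For sharpness, take a polynomial $p$ of degree $d$ with simple roots. The map $p:\mathbb C\setminus p^{-1}(0)\to\mathbb C^*$ has $d-1$ critical points, a number determined by Riemann–Hurwitz. By the argument principle it kills no essential simple loop. ∎

## 5. Proof of Theorem B

**Lemma 5.** *Let $f=qc$, where $c:M\to M_0$ is a pinch with set of pinch points $P$, and $q$ is a branched covering with critical set $Z$.*

*(a) $\Sigma(f)$ is the set of ends at which $P\cup Z$ accumulates. Every other end lies in a region on which $f$ is a covering.*

*(b) $f\simeq f_0c_0$ for a proper map $f_0$ and a pinch $c_0$ that collapses one-holed tori accumulating exactly on $\Sigma(f)$.*

*Proof.* If $P\cup Z$ does not accumulate at $e$, then $f$ is a covering on some region containing $e$. So $e$ is regular.

Suppose a region $W\to V$ contains an end at which $P\cup Z$ accumulates. We claim that $W$ contains a one-holed torus that maps into the interior of a disc $D\subset V$.

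This is clear if $W$ contains a collapsed subsurface. Otherwise $W\to V$ is a branched covering, of some degree $k$, with infinitely many critical points. Choose $D$ with at least $2k$ of them over its interior and none over its boundary. Then $W\cap f^{-1}D$ has Euler characteristic at most $-k$ and at most $k$ boundary circles. It therefore has a non-planar component, which proves the claim.

A non-separating loop in this torus is essential in $M$, and its image is null-homotopic in $V$. This proves (a).

For (b), choose an exhaustion by cores inductively. At each stage choose a torus and a disc as above for each region that contains a singular end, and make the next core contain these discs. The tori are disjoint, and both families are locally finite. Since $\Sigma(f)$ is closed, the tori accumulate exactly on $\Sigma(f)$. Homotope $f$ near each torus, within its disc, to be constant on the torus. ∎

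**Proof of Theorem B.** A weighted map sends a point to a point of at least the same weight. So by Lemma 3, whether a given end lies in some region of weight one is a proper homotopy invariant. Thus conditions (1)–(3) are invariant under proper homotopy.

Suppose $f$ is a branched covering. It is positive, and each lift $W\to X_W$ is a branched covering of degree $m(W)$. Hence $m(W)\geq2$ whenever $W$ contains a critical point. This gives (2), and it gives (3) by Lemma 5(a).

Conversely, assume (1)–(3). By Theorem A we may take $f=qc$ as in Lemma 5, and we may assume $P\ne\emptyset$. If $W$ is a region and $c(W)$ misses $Z$, then $c(W)\to V$ is a covering and $W\to c(W)$ is $\pi_1$-surjective, so $d(W)=i(W)$. Since $f$ is not $\pi_1$-injective, (2) gives $Z\neq\emptyset$. By (3) and Lemma 5(a), $Z$ accumulates at every end at which $P$ does.

We can therefore choose $z(x)\in Z$ for each $x\in P$ so that $\rho(x,z(x))\to0$ as $x$ leaves compact sets of $M_0$. The function $z$ is finite-to-one. Choose a locally finite family of disjoint discs $E_z$ about the critical points, on which $q$ has the form $w\mapsto w^k$ with $k\geq2$. By (J) and Lemma 2, some homeomorphism $h\simeq\mathrm{id}$ of $M_0$ carries each $x\in P$ into $\operatorname{int}E_{z(x)}$.

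Now $f\simeq qhc$, and $qhc$ is a local homeomorphism outside the interiors of the compact connected orientable surfaces $(hc)^{-1}(E_z)$. Each of these maps to the disc $q(E_z)$ with boundary degree at least two. By Lemma 1 we may replace these maps by branched coverings. The discs $q(E_z)$ form a locally finite family, so the homotopy is proper. ∎

## 6. Proof of Theorem C

The implications (1)⇒(2)⇒(3) are clear. Assume (3). Then $N$ is not the plane, so the boundary circles of all sufficiently large cores are essential. Step 2 below adapts the classical cutting argument for bordered surfaces; compare [G, §3].

*Step 1: no $\pi_1$-injective pair of pants in $M$ has cyclic image in $\pi_1N$.* Regard the pair of pants as a thickened theta graph, with edges $e_1,e_2,e_3$ directed from one vertex to the other. The loop
$$e_1\bar e_2e_3\bar e_1e_2\bar e_3$$
uses each corner once and each edge twice, so it can be drawn with at most one crossing per edge. It is cyclically reduced, hence essential. It is null-homologous in the pair of pants, so it would be killed if the image were cyclic.

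*Step 2: large compact pieces are coverings.* Let $K$ be a large core with $f$ transverse to $\partial K$. Let $F$ be a component of $f^{-1}(K)$ whose interior contains a prescribed compact connected set. Take that set large enough that $\pi_1F$ has non-abelian image in $\pi_1M$.

A circle of $\partial F$ that maps to $\partial K$ with degree zero is killed. It therefore bounds a disc in $M$, and this disc cannot contain $F$. Add all these discs to $F$ to obtain $\hat F$. The remaining boundary circles are essential, so $\hat F$ is $\pi_1$-injective in $M$.

Redefine $f$ on the added discs so that they map into $\partial K$. This gives a map $g:(\hat F,\partial\hat F)\to(K,\partial K)$ that is homotopic in $N$ to $f|\hat F$. After a homotopy of pairs, $g^{-1}(\partial K)=\partial\hat F$ and $g$ is a local diffeomorphism near the boundary.

> **(N)** No properly embedded arc $\beta\subset\hat F$ maps under $g$ to a null-homotopic loop.

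Suppose $\beta$ does. A boundary path joining its two endpoints maps to a non-zero power of a circle of $\partial K$, so $\beta$ is not boundary-parallel. Let $Q$ be a regular neighbourhood of the union of $\beta$ and the boundary circles it meets. Then $g_*\pi_1Q$ is cyclic. Since $\beta$ is not boundary-parallel and $\hat F$ is neither an annulus nor a Möbius band, no circle of $\partial Q$ bounds a disc. So $Q$ is $\pi_1$-injective. It is either a pair of pants or a Möbius band with a hole. In the second case, deleting an open Möbius band leaves a $\pi_1$-injective pair of pants. Either way this contradicts Step 1, and (N) follows.

Cut $K$ into a disc $A$ by arcs $\alpha$, and make $g$ transverse to them. The circles of $g^{-1}(\alpha)$ are killed, so they bound discs in $\hat F$. Remove them by redefining $g$ on slightly larger discs, with values in a strip beside $\alpha$. By (N), each arc of $g^{-1}(\alpha)$ runs from end to end. As in Lemma 4, we can make $g$ a covering over a neighbourhood of $\partial K\cup\alpha$.

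Every component of $\Gamma=g^{-1}(\partial K\cup\alpha)$ meets $\partial\hat F$. Let $R$ be a piece of $\hat F$ cut along $g^{-1}(\alpha)$. A boundary circle of $R$, pushed into the interior of $R$, is killed and so bounds a disc. This disc misses $\Gamma$, so $R$ is a disc. If the covering $\partial R\to\partial A$ had more than one sheet, an arc in $R$ joining two preimages of a point of $\partial K\setminus\alpha$ would contradict (N). Hence $g$ is homotopic, as a map of pairs, to a covering.

Since $\hat F$ can contain any compact set, $f$ is $\pi_1$-injective and admits an orientation. Fix one.

*Step 3: $f$ is positive.* Given a non-empty core $K_0$, apply Step 2 with $K_0\subset\operatorname{int}K$ and $f^{-1}(K_0)\subset\operatorname{int}F$. The covering obtained there has a constant sign $\varepsilon$. Signed boundary degrees are invariant under homotopies of pairs. So all circles of $\partial\hat F$ have non-zero degree of sign $\varepsilon$, while the other circles of $\partial F$ have degree zero. The components of $f^{-1}(K)$ other than $F$ have images missing $K_0$, so they have degree zero. In particular $\deg f$ is non-zero of sign $\varepsilon$, and $\varepsilon$ does not depend on $K_0$.

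Let $W$ be a region outside $K_0$. It is unbounded and meets $\operatorname{int}F$, so it contains a circle of $\partial\hat F$. Let $C\subset\partial K$ be the image of this circle. Then $d(W)$ is the sum of the degrees of the circles of $W\cap f^{-1}(C)$. Each component of $f^{-1}(K)$ other than $F$ is contained in $W$ or disjoint from it, so it contributes zero in total. Thus $d(W)$ is non-zero of sign $\varepsilon$, and $f$ is positive.

*Step 4: conclusion.* By Theorem A, $f\simeq qc$. Since $f$ is $\pi_1$-injective, $c$ collapses nothing, so we may take $f=q$. The lift $u:M\to X_M$ is a branched covering and a $\pi_1$-isomorphism. Its pull-back to the universal cover of $X_M$ is therefore a proper branched covering between planes.

If $q$ had a critical point, this pull-back would have infinitely many, because $\pi_1M$ is infinite. Its domain would then have a singular end, by Lemma 5(a). That is impossible for a simply connected surface. So $q$ is a finite covering.

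*Sharpness.* Let $M=\mathbb C\setminus\{0,1\}$, $N=\mathbb C^*$ and $f(z)=z(z-1)^4$. This map is proper and is not $\pi_1$-injective. Suppose it kills a generic loop $\gamma$ with $n\le2$ double points.

The complement of $\gamma$ in the sphere consists of $n+2$ open discs, and the winding number changes by one across each edge. So the winding numbers $r$ and $s$ about $0$ and $1$ have absolute value at most three. Since $r+4s=0$, both vanish.

Three different winding numbers occur around any double point, so at most two faces have winding number zero. Thus $0,1,\infty$ lie in at most two faces, and $\gamma$ lies in a disc or an annulus embedded in $M$. Hence $\gamma$ is homotopic to a power of a simple loop. Every essential simple loop in $M$ is non-zero in $H_1(M)\cong\mathbb Z^2$, whereas $\gamma$ is null-homologous. So $\gamma$ is null-homotopic. ∎

## 7. Proof of Theorem D

Write $f\sim f'$ if $f'h\simeq f$ for some homeomorphism $h$. Necessity in Theorem D follows from Lemma 3. For sufficiency we make the two maps equivalent by adding handles and slits. The next two lemmas show that these additions do not change the equivalence class.

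**Lemma 6.** *Let $f$ be positive with $\Sigma=\Sigma(f)\neq\emptyset$. If $c:M^+\to M$ is a pinch whose pinch points accumulate only on $\Sigma$, then $fc\sim f$.*

*Proof.* Call a pinch *simple* if it collapses only one-holed tori. Working over small discs about the pinch points, we see two things. First, every pinch is properly homotopic to a simple one, whose pinch points may be placed freely in those discs. Second, two simple pinches onto the same surface with the same pinch points are equivalent.

By Theorem A and Lemma 5(b), $f\simeq f_0c_0$, where $c_0:M\to M_0$ is simple and its set $P_0$ of pinch points accumulates exactly on $\Sigma$. Move the pinch points of $c$ off the boundaries of the tori collapsed by $c_0$. Then $c_0c$ is a pinch. It is properly homotopic to a simple pinch $c_1$ whose set $P_1$ of pinch points is disjoint from $P_0$ and accumulates exactly on $\Sigma$.

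We match $P_1$ with $P_0$ by a classical argument that goes back to von Neumann. Enumerate $P_1=\{x_j\}$, and choose distinct points $y_j\in P_0$ with
$$\rho(x_j,y_j)<\rho(x_j,\Sigma)+1/j.$$
This is an injection whose displacements tend to zero. There is a similar injection $P_0\to P_1$. The Schröder–Bernstein bijection uses only pairs from these two injections, so its displacements also tend to zero.

By (J) and Lemma 2, there is a homeomorphism $h\simeq\mathrm{id}$ with $h(P_1)=P_0$. Thus $c_0c\simeq hc_1\sim c_0$. Composing with $f_0$ gives $fc\sim f$. ∎

**Lemma 7.** *Let $f$ be oriented, and let $f^+:M^+\to N$ be obtained from it by adding slits over a locally finite family of disjoint discs $\Delta_j$. Let the $j$-th slit join the sheets $E_j$ and $E_j'$, and let $x_j\in E_j$ and $x_j'\in E_j'$ lie over the centre of $\Delta_j$. Suppose there is a locally finite family of paths $\gamma_j$ from $x_j$ to $x_j'$ such that the loops $f\gamma_j$ have a locally finite family of null-homotopies. Then $f^+\simeq fc$ for a pinch $c:M^+\to M$ with pinch points $x_j$.*

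*Proof.* Let $M(x,x')$ denote $M$ with an interval $I_j$ attached from $x_j$ to $x_j'$ for each $j$. Collapsing the middle of each new annulus onto $I_j$ gives a map $\kappa:M^+\to M(x,x')$ that is a homeomorphism over the complement of the intervals. Since each $\Delta_j$ is a disc, $f^+\simeq\bar f\kappa$, where $\bar f$ equals $f$ on $M$ and is constant on each $I_j$.

Choose $y_j\neq x_j$ in $\operatorname{int}E_j$, and a path $\delta_j$ in $\operatorname{int}E_j$ from $x_j$ to $y_j$. Lemma 2 gives an isotopy $h_t$ that fixes every $x_j$ and moves $y_j$ to $x_j'$ along $\delta_j^{-1}\gamma_j$. Extend $h_1$ to a homeomorphism $\bar h:M(x,y)\to M(x,x')$.

The map $\bar f\bar h$ equals $fh_1$ on $M$ and is constant on the intervals. Run the isotopy backwards, dragging the end of each interval along. This properly homotopes $\bar f\bar h$ to the map that equals $f$ on $M$ and $f(\gamma_j^{-1}\delta_j)$ on $I_j$. Using the given null-homotopies, we obtain $\bar f\bar h\simeq fr$, where $r:M(x,y)\to M$ is the retraction sending $I_j$ to $\delta_j$.

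Hence $f^+\simeq fc'$ with $c'=r\bar h^{-1}\kappa$. The map $c'$ is a homeomorphism over the complement of $\bigcup_j\operatorname{int}E_j$, and the preimage of $E_j$ is a disc with one tube attached. This preimage is orientable, because the oriented map $fc'$ sends it into a disc. It is therefore a one-holed torus, and $c'$ is properly homotopic to the required pinch. ∎

**Proof of sufficiency in Theorem D.** By Theorem A and Lemma 3, we may assume that each of $f$ and $f'$ is a pinch followed by a branched covering. Fix an isomorphism $(*)$ that identifies their singular ends.

For such maps the preimage of the complement of a core has no bounded components. Composing the lifts $u$ with the maps in $(*)$ therefore gives, for each $n\ge0$, lifts
$$v_n:f^{-1}(N\setminus K_{n+1})\to Y_n,\qquad v_n':f'^{-1}(N\setminus K_{n+1})\to Y_n$$
of $f$ and $f'$. These commute with the maps in $(*)$. Over a point of $N\setminus K_{n+1}$ near which both maps are coverings, each point of $Y_n$ has the same number of preimages under $v_n$ as under $v_n'$, namely its weight.

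Triangulate $N$ so that both maps are coverings over a neighbourhood of the $1$-skeleton. For a closed simplex $\sigma$, let $n(\sigma)$ be the largest $n\ge0$ such that $\sigma$ misses $K_{n+1}$. This number does not decrease on passing to a face, and it takes each value only finitely often.

*Step 1: the $1$-skeleton.* At each vertex $p$, choose a bijection $h:f^{-1}(p)\to f'^{-1}(p)$ with $v'_{n(p)}h=v_{n(p)}$.

Along an edge $\sigma$, path lifting for $f$ and path lifting for $f'$ both cover path lifting in $Y_{n(\sigma)}$. When compared using $h$, they therefore differ by a permutation that preserves the fibres of $v_{n(\sigma)}$. Write this permutation as a product of transpositions within those fibres. Realise each transposition by adding to $f$ a small slit that crosses $\sigma$ once.

After this, $h$ extends to an isomorphism of coverings over the $1$-skeleton. For each triangle $\tau$, the lift $v_{n(\tau)}$ over $\tau$ survives these modifications, and $h$ commutes with the lifts over $\partial\tau$.

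*Step 2: the triangles.* Let $\tilde\tau$ be a lift of a triangle $\tau$ to $Y_{n(\tau)}$. Let $R$ and $R'$ be its preimages in the two domains. They are finite unions of compact surfaces, each mapping to $\tau$ with positive degree. An orientation of $\tau$ orients them, and $h:\partial R\to\partial R'$ preserves orientation.

Add slits over $\operatorname{int}\tau$ to make $R$ and $R'$ connected. Then add pinched handles to the one of smaller genus until the genera agree. Now $h$ extends to a homeomorphism $R\to R'$.

Do this for every $\tilde\tau$. Make all modifications in Steps 1 and 2 over disjoint small discs over which the original maps are coverings. Call the resulting maps $f^+$ and $f'^+$. Since each triangle is a disc, $f'^+h\simeq f^+$.

*Step 3: the slits can be replaced by handles.* A slit associated with a simplex $\sigma$ joins two sheets that have the same image in $Y_{n(\sigma)}$. If it is a slit of $f$, the sheets therefore have the same image in $X(f,K_l)$ for some $l\ge n(\sigma)-1$. The same holds for $f'$, using $Y_1\cong Y_0$ when $n(\sigma)=0$.

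Since $W\to X_W$ is $\pi_1$-surjective, the centres of the two sheets are joined by a path in a region outside $K_l$ whose image is null-homotopic in $N\setminus K_l$. Each $l$ occurs only finitely often, so these paths and null-homotopies form locally finite families. We may take the paths to avoid the sites of the added handles.

Add the handles first, and then apply Lemma 7 to the slits. We obtain $f^+\simeq fc^+$, where $c^+$ is a pinch whose pinch points lie at the sites of the modifications. The same holds for $f'^+$.

*Step 4: the sites accumulate only at singular ends.* Let $e$ be an end that is regular for $f$, and hence for $f'$. By Lemma 5(a), both maps are coverings near $e$. So for large $n$, the component $Y$ of $Y_n$ determined by $e$ has weight one, and both $v_n$ and $v'_n$ are homeomorphisms over the part of $Y$ above $N\setminus K_{n+1}$.

Consider a simplex $\sigma$ with $n(\sigma)\ge n$. No slit associated with $\sigma$ involves a sheet in $v_n^{-1}(Y)$ or $v_n'^{-1}(Y)$. If $\sigma$ is a triangle, the surfaces $R$ and $R'$ lying over $Y$ are discs, so no handle is added to them. All but finitely many simplices satisfy $n(\sigma)\ge n$. Hence these neighbourhoods of $e$ in $M$ and $M'$ contain only finitely many sites.

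Lemma 6 now gives $f\sim f^+\sim f'^+\sim f'$. ∎
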